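\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{The number of signals required for Generalized Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In generalized synchronization (GS), the state of a slave system is a function of the state of its master. Couplings that make a prescribed relationship invariant are known, and they have been realized with Lorenz circuits. Invariance, however, does not make the relationship attracting, and those circuits transmit the whole state of the master. In this work, we find exactly how many scalar signals are needed to impose a smooth invertible relationship globally and at a prescribed exponential rate. For any smooth master with a compact trapping region and hyperbolic equilibria, the number is the largest geometric multiplicity, at an equilibrium, of an eigenvalue whose mode does not already decay faster. Generically one signal is enough at every rate, and the slave needs no additional dynamical variable.
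\end{abstract}

\begin{highlights}
\item We prove a necessary and sufficient condition for global exponential generalized synchronization through a given number of signals. It involves only the Jacobians of the master at its equilibria.
\end{highlights}

\end{frontmatter}

\section{Introduction}

Electronic circuits have been a test bed for chaotic synchronization since the work of Pecora and Carroll~\cite{Pecora}. A master drives a slave through a few wires, and one would like the slave to lock from whatever state it is switched on in.

In generalized synchronization (GS)~\cite{Rulkov}, the locked state is a functional relationship $y=\phi(x)$ between the two systems. The function can be prescribed in advance, by open-plus-closed-loop coupling~\cite{Grosu}, by solving a manifold equation~\cite{Sun}, or by the geometric method of Chishti and Ramaswamy~\cite{Chishti}. Ghosh and Banerjee~\cite{Ghosh} applied the last method to Lorenz circuits and reported a projective and a nonlinear relationship. These designs generally use the full state of the master. Stability must be checked separately or enforced by further feedback, and it can fail on unstable orbits inside the attractor, such as equilibria~\cite{Ashwin,Brown}.

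Fewer signals are often sufficient. Peng et al.~\cite{Peng} synchronized hyperchaotic examples through one scalar signal, and observer theory gives global results when the master has a special structure~\cite{Grassi97,Grassi18}. For general systems, the observer constructions either assume a Riemannian metric suitably adapted to the signal~\cite{Sanfelice}, or use more dynamical variables than the master has~\cite{Andrieu,Bernard}. For linear systems, the least number of signals is given by the geometric multiplicities of the eigenvalues~\cite{Hautus,Zhou}.

In this Letter, we prove that this linear count, made at the equilibria alone, is the exact answer to the global nonlinear problem. Periodic orbits, positive Lyapunov exponents and the topology of the flow require no further signal. We are not aware of an earlier necessary and sufficient condition of this generality. The main difficulty is that the signals become constant as the master approaches an equilibrium, while the slave may still be far away. We resolve it by a geometric construction, and then apply the result to both relationships of~\cite{Ghosh}.

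\section{Theory of Generalized Synchronization}
\label{sec:theory}

Consider a master and a slave connected by $p$ scalar signals:
\begin{equation}
\dot x=F_1(x),\qquad \dot y=F_2(y)+\zeta(y,s),\qquad s=h(x)\in\R^p,
\end{equation}
where $x,y\in\R^n$ and $1\le p\le n$. All maps are $C^\infty$. The fields $F_1,F_2$ and a diffeomorphism $\phi$ of $\R^n$ are given, while the signal $h$ and the coupling $\zeta$ are to be designed. We assume that the equilibria of $F_1$ are hyperbolic. The master moves in a trapping region $K$, meaning a compact forward invariant set that is the closure of its interior.

We say that there is \emph{global GS at rate $\gamma$} if, for some constant $C$,
\begin{equation}
|y(t)-\phi(x(t))|\le C\exp(-\gamma t)\,|y(0)-\phi(x(0))|
\label{eq:gs}
\end{equation}
for all $x(0)\in K$, $y(0)\in\R^n$ and $t\ge0$. The region $K$ contains finitely many equilibria $\xi^1,\dots,\xi^N$. Define
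\begin{equation}
m(\gamma)=\max\Big(\{1\}\cup\big\{\dim_{\mathbb C}\ker\big(DF_1(\xi^j)-\lambda\big):\ 1\le j\le N,\ \operatorname{Re}\lambda\ge-\gamma\big\}\Big).
\end{equation}

\begin{theorem}
Let $\gamma\ge0$. There exist $h$ and $\zeta$ giving global GS at a rate greater than $\gamma$ if and only if $p\ge m(\gamma)$. If $p<m(0)$, no choice makes the set $\{y=\phi(x),\ x\in K\}$ invariant and Lyapunov stable.
\end{theorem}

In the generic case where each $DF_1(\xi^j)$ has simple eigenvalues, one signal therefore gives every rate.

We take $\phi(x)$ as the new master variable, call it $x$ again, and write its equation as $\dot x=F(x)$. This does not change $m$. With $G=F_2+\zeta$, the task is to design $\dot y=G(y,h(x))$ so that the error $e=y-x$ decays.

\medskip\noindent\emph{Necessity.} Invariance of $e=0$ requires
\begin{equation}
G(x,h(x))=F(x),\qquad x\in K,
\label{eq:inv}
\end{equation}
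which is the design condition of~\cite{Sun,Chishti}. Differentiation gives $\partial_yG+\partial_sG\,Dh=DF$ in the interior of $K$, and hence on $K$. Suppose that an eigenvalue $\lambda$ of $DF(\xi^j)$ has more than $p$ independent eigenvectors. Then some eigenvector is annihilated by $Dh(\xi^j)$, so $\lambda$ is also an eigenvalue of $\partial_yG$. When the master rests at $\xi^j$, the slave is autonomous and has this matrix as its Jacobian at $y=\xi^j$. The rate is thus at most $-\operatorname{Re}\lambda$. If $\operatorname{Re}\lambda\ge0$, hyperbolicity gives $\operatorname{Re}\lambda>0$, and the synchronized state is unstable.

\medskip
Sufficiency is proved in the next two sections. Since $m(\gamma)$ does not change when $\gamma$ is increased slightly, it is enough to assume $\gamma>0$ and $p\ge m(\gamma)$, and to obtain every rate $\gamma'<\gamma$. We may apply to both $x$ and $y$ a rigid motion, or a diffeomorphism equal to the identity outside a compact set. This only changes $C$ in Eq.~\eqref{eq:gs}.

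\section{Synchrony near an Equilibrium}
\label{sec:rest}

The signals will be close to $\pi x=(x_1,\dots,x_p)$ in suitable coordinates. Suppose that the master rests at $\xi^j$ and transmits $\pi\xi^j$. On the part of $K$ in the plane
\begin{equation}
P_j=\{y:\ \pi y=\pi\xi^j\},
\end{equation}
Eq.~\eqref{eq:inv} forces the slave to follow $F$, however large the gains are. We therefore need a global Lyapunov function that already decreases along $F$ there. Below, $\dot V$ means $\nabla V\cdot F$.

\begin{lemma}
\label{lem:coord}
The coordinates can be chosen so that:
\begin{enumerate}
\item[(i)] the first coordinates $\xi^j_1$ are distinct;
\item[(ii)] on every nonconstant trajectory in $K$, the zeros of $\dot x_1$ are isolated;
\item[(iii)] for each $j$ there is a function $V_j=\frac12|\Psi_j(x)-\xi^j|^2$, where $\Psi_j$ is a diffeomorphism fixing $\xi^j$ and equal to the identity outside a compact set, such that $\dot V_j<0$ on $(P_j\cap K)\setminus\{\xi^j\}$ and the Hessian of $\dot V_j+2\gamma V_j$ at $\xi^j$ is negative definite on $\ker\pi$.
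\end{enumerate}
\end{lemma}

The proof replaces $P_j$ by a polyhedron that is transverse to the flow away from $\xi^j$, and extends the Lyapunov function over it one simplex at a time. The first operation is a version of Thurston's jiggling~\cite{Thurston}. The second uses simplicial collapses~\cite{RS72}, in the spirit of the compression theorem~\cite{RS01}. We give both in full.

\begin{proof}
\emph{Step 1: the linear part.} The equilibria of $F$ are isolated, hence countable. After a generic rotation they all have different first coordinates.

Fix $j$ and put $A=DF(\xi^j)$. Since $p\ge m(\gamma)$, a generic real $p\times n$ matrix $H$ has rank $p$ and annihilates no eigenvector of $A$ with $\operatorname{Re}\lambda\ge-\gamma$. By the Hautus criterion~\cite{Hautus}, there is then a real matrix $L$ such that the spectrum of $A-LH$ lies in $\operatorname{Re}\lambda<-\gamma$. Lyapunov's equation for $A-LH+\gamma$ gives an inner product with
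\[
\langle v,Av\rangle<-\gamma\langle v,v\rangle\qquad(0\ne v\in\ker H).
\]
Choose a matrix of positive determinant that takes this inner product to the Euclidean one and $\ker H$ to $\ker\pi$. By polar decomposition it equals $\exp(B_1)\exp(B_2)$ with real $B_1,B_2$. Cut off the fields $B_i(x-\xi^j)$ outside a small ball and compose their time-one maps. This change of coordinates fixes all equilibria and has the chosen derivative at $\xi^j$. After it, $V=\frac12|x-\xi^j|^2$ satisfies the Hessian condition. We do this for every $j$. If $p=n$, (iii) now holds and we go to Step 5.

\smallskip
\emph{Step 2: a transverse polyhedron.} Fix $j$ and measure positions from $\xi^j$. Let $d=n-p$ and $u=(x_{p+1},\dots,x_n)$. Call a set \emph{good} if $\dot V<0$ at all its points other than $0$. Choose cubes $Q_0\subset Q$ in $\R^d$, centred at $0$ and with an integer ratio of sides. We take $Q_0$ so small that the part of $P_j$ over it is good, and $Q$ so large that it contains the projection of $K$. By Step 1, the only zero of $F$ on $P_j$ is $0$.

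Divide $Q$ into cubes of small side $\ell$, using a grid that also fits $Q_0$ and $\frac12Q_0$. Divide each cube into the $d!$ standard simplices, whose vertices are obtained by increasing one coordinate at a time. Let $\psi$ be affine on each simplex, with $\psi(v)=0$ at the vertices in $\frac12Q_0$ and $\psi(v)=\ell a_v$, $a_v\in[0,1]$, at the others. Put
\[
X=\{(\psi(u),0,\dots,0,u):\ u\in Q\},
\]
and let $X_0$ be the part over $Q_0$. For small $\ell$, $X_0$ is good for all choices of the $a_v$.

Take the $a_v$ independent and uniformly distributed. For each $d$-simplex $\Sigma$ of $X$ not in $X_0$, fix a point of $P_j$ beneath it. Write the value of $F/|F|$ there as $U=(U_1,U',U'')\in\R\times\R^{p-1}\times\R^d$. For $0<\eta<\frac12$, consider the event
\begin{equation}
|U'|+|U_1-\nabla\psi\cdot U''|\le\eta .
\label{eq:event}
\end{equation}
The components of $\nabla\psi$ are the successive differences of the $a_v$ along the vertices of $\Sigma$, so $|\nabla\psi|\le\sqrt d$. If $|U''|\le1/(4\sqrt d)$, the left side of \eqref{eq:event} is at least $\frac12$ and the event is impossible. Otherwise, regard $\nabla\psi\cdot U''$ as a linear form in the $a_v$. Each component of $-U''$ is a sum of at most $d$ of its coefficients, so some coefficient has modulus at least $1/(4d^2)$. The event thus has probability at most $8d^2\eta$.

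Each simplex shares a vertex with at most $b_d$ others, where $b_d$ depends only on $d$, and its event is independent of the family of all remaining events. The Lov\'asz local lemma~\cite{Alon} states that such events can all be avoided if each has probability at most $1/(3(b_d+1))$. We can therefore avoid them all, with $\eta$ independent of $\ell$.

The left side of \eqref{eq:event} is a uniformly bounded seminorm in $U$ that vanishes on vectors tangent to $\Sigma$. Hence the component $U^\perp$ normal to $\Sigma$ has length bounded below independently of $\ell$. Let $\Pi$ be the hyperplane containing $\Sigma$ and orthogonal to $U^\perp$. For small $\ell$, uniform continuity of $F/|F|$ shows that $F$ is transverse to $\Pi$ at every point of $\Sigma$. The same hyperplane serves for the faces of $\Sigma$.

\smallskip
\emph{Step 3: extension of $V$.} The complex $X$ can be built from $X_0$ by repeatedly adding a simplex $\Sigma$ that meets the part already built exactly in those of its facets which contain a certain vertex $v$.

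To see this, enlarge $Q_0$ to $Q$ by layers one cube thick, one face at a time. A layer consists of prisms over the simplices of that face, and we add them in order of increasing dimension. With the vertices suitably ordered, the prism with base $[v_0,\dots,v_r]$ and top $[v_0',\dots,v_r']$ consists of the simplices $[v_0,\dots,v_i,v_i',\dots,v_r']$. We add them in the order $i=r,\dots,0$, with $v=v_i$.

Suppose that the part $X'$ already built is good, and let $\Sigma$ be the next simplex. Let $\Sigma_\nu$ be the set of its points whose barycentric coordinates at all vertices other than $v$ are at least $\nu>0$. This compact set is disjoint from $X'$. For small $\nu$ the remainder $\Sigma\setminus\Sigma_\nu$ is close to $\Sigma\cap X'$, which does not contain $0$. Thus $\dot V<0$ on $\Sigma\setminus\Sigma_\nu$.

By Step 2 there are flow-box coordinates $(z,\tau)$ near $\Sigma$, with $z\in\Pi$, $\tau=0$ on $\Pi$, and $F=\partial_\tau$. Define the vector field
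\begin{equation}
Y(z,\tau)=b(z)\,\tilde b(\tau)\,(v-z,\,0).
\end{equation}
Here $b$ and $\tilde b$ are nonnegative bump functions, with $b=1$ on $\Sigma_\nu$ and $\tilde b=1$ near $0$. Their supports are so small that $Y$ is compactly supported in the flow box and vanishes near $X'$.

Let $\Psi$ be the flow of $Y$ for a time greater than $\log(1/\nu)$. Points of $\Sigma$ move straight towards $v$. Their other barycentric coordinates never increase, and they decay at unit exponential rate inside $\Sigma_\nu$. Hence $\Psi(\Sigma)\subset\Sigma\setminus\Sigma_\nu$. Near $\tau=0$, the map $\Psi$ preserves $\tau$ and acts on $z$ independently of $\tau$, so $D\Psi\,F=F\circ\Psi$ on $\Sigma$. It follows that
\begin{equation}
\nabla(V\circ\Psi)\cdot F=\dot V\circ\Psi<0\qquad\text{on }\Sigma .
\end{equation}
Also $V\circ\Psi=V$ near $X'$. Replacing $V$ by $V\circ\Psi$ therefore makes $X'\cup\Sigma$ good. After finitely many steps we obtain a function $V_j$ for which $X$ is good.

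\smallskip
\emph{Step 4: straightening.} The inequality $\dot V_j<0$ is an open condition. We can thus replace $\psi$ by a smooth function $\psi_j$ on $\R^d$, with $|\psi_j|\le2\ell$ and $\psi_j=0$ near $u=0$, whose graph over $Q$ is still good.

Take bump functions $b_j(x)$ with disjoint supports, each equal to $1$ near the part of $P_j$ over its cube $Q$. They can be fixed before the mesh sizes. Replace $x_1$ by $x_1-\sum_jb_j\psi_j$. For small meshes this function has a positive derivative in $x_1$, so it defines a change of coordinates. The change is the identity near each $\xi^j$, and the new $P_j\cap K$ lies in the good graph. This proves (i) and (iii).

\smallskip
\emph{Step 5: isolated zeros.} Let $b$ be smooth and compactly supported, with the $\xi^j$ as its only zeros in $K$. Replace $x_1$ by $x_1+bR$, where $R$ is a small polynomial of degree at most $n+1$. Property (i) and the Hessian condition persist. So does the rest of (iii), because $\dot V_j<0$ in a punctured cone around $P_j$ near $\xi^j$, and in a neighbourhood of the remaining compact part of $P_j\cap K$.

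At a point where $F\ne0$ and $b\ne0$, consider the first $n+1$ time derivatives of $x_1+bR$. They form an affine function of $R$ that is onto $\R^{n+1}$. Indeed, take an affine function that vanishes at the point and has a nonzero time derivative there; its powers $1,\dots,n+1$ give an invertible triangular matrix. The pairs $(x,R)$ at which all these derivatives vanish therefore form a submanifold of codimension $n+1$. Since $x$ has only $n$ components, its projection to the space of polynomials has measure zero. Any small $R$ outside this projection gives (ii).
\end{proof}

\subsection{Coupling Implementation}

Choose a smooth field $f$, equal to $F$ near $K$ and to $-(\gamma+1)y$ for large $|y|$, such that
\begin{equation}
\nabla V_j\cdot f<0\quad\text{on }P_j\setminus\{\xi^j\}\quad\text{for every }j.
\label{eq:plane}
\end{equation}
This is possible by a partition of unity. The planes are disjoint and the condition is convex in $f$. It is met by $F$ near $K$, by $-(\gamma+1)y$ far away, and by $-\nabla V_j$ on the rest of $P_j$. The first and second derivatives of $f$ are bounded, and the master obeys $\dot x=f(x)$.

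There is a smooth matrix $M_j(y)$ with $M_j\nabla V_j=y-\xi^j$. Near $\xi^j$ this follows from the invertibility of the Hessian of $V_j$. Elsewhere we can take $(y-\xi^j)\nabla V_j^\top/|\nabla V_j|^2$, and the two choices are joined by a partition of unity. With $\kappa>0$ and a bump function $b\ge0$ equal to $1$ on a large ball, set
\begin{equation}
L_j=\kappa\,b\,M_j^\top\pi^\top,\qquad G_j(y)=f(y)-L_j(y)\,\pi(y-\xi^j).
\end{equation}
Then
\begin{equation}
\nabla V_j\cdot G_j=\nabla V_j\cdot f-\kappa\,b\,|\pi(y-\xi^j)|^2 .
\label{eq:VG}
\end{equation}

A quadratic form that is negative definite on $\ker\pi$ becomes negative definite when a large multiple of $|\pi v|^2$ is subtracted. So for large $\kappa$ and some $\alpha\in(0,\frac12]$,
\begin{equation}
\nabla V_j\cdot G_j\le-2\gamma V_j-\alpha|y-\xi^j|^2
\label{eq:fast}
\end{equation}
near $\xi^j$. The same holds for large $|y|$, where $f$ and $V_j$ are explicit. We take $b=1$ on the compact region that remains. By \eqref{eq:plane}, a further increase of $\kappa$ makes \eqref{eq:VG} negative throughout that region. We fix such a $\kappa$.

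\subsection{Stability Result}

\begin{lemma}
\label{lem:rest}
There are $r,C_0>0$ with the following property. Suppose that on $[t_1,t_2]$ we have $|x-\xi^j|\le r$ and $\dot y=f(y)-L_j(y)I$, where $|I-\pi e|\le r|e|$. Then, for errors of any size,
\[
|e(t_2)|\le C_0\exp\big(-\gamma(t_2-t_1)\big)|e(t_1)| .
\]
\end{lemma}

\begin{proof}
Since $D^2f$, $L_j$ and $DL_j$ are bounded, $\dot e=G_j(\xi^j+e)+O(r|e|)$. The function $W=V_j(\xi^j+e)$ lies between two positive multiples of $|e|^2$, and its gradient is $O(|e|)$. For small $r$, Eq.~\eqref{eq:fast} gives $\dot W\le-2\gamma W$ whenever $W$ is outside a fixed interval $[W_0,W_1]\subset(0,\infty)$. Inside this interval $\dot W$ is below a negative constant. The interval is therefore crossed at most once, in a bounded time, which only affects $C_0$.
\end{proof}

\section{Synchrony along the Flow}
\label{sec:flow}

Away from the equilibria, we let the first signal carry all the coordinates as a small ripple, whose phase is set by the value of the signal itself. The slave recovers the ripple by high-pass filtering and demodulation, as in lock-in detection and extremum seeking~\cite{Krstic}. Its own first variable acts as the filter, so neither a clock nor an extra state is needed.

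\subsection{Coupling Implementation}

Choose $\delta>0$ so that the slabs $|x_1-\xi_1^j|\le4\delta$ are disjoint, and so that $\xi^j$ is the only trajectory lying in $K$ and in the $j$th slab for all $t\in\R$. Such a $\delta$ exists. By hyperbolicity, any other such trajectory has a point outside a fixed ball about $\xi^j$. If these points existed for $\delta\to0$, a limit point would have a trajectory with $x_1\equiv\xi_1^j$, contrary to Lemma~\ref{lem:coord}(i) and (ii).

Let $\Delta(\cdot)$ be the distance from a real number to the set $\{\xi_1^j\}$, with $\Delta=\infty$ if there are no equilibria. Take smooth switches $\omega_j,\chi:\R\to[0,1]$ as follows. The function $\omega_j$ is $1$ within $\delta$ of $\xi^j_1$ and $0$ at distance $2\delta$ or more. The function $\chi$ is $0$ where $\Delta\le3\delta$ and $1$ where $\Delta\ge4\delta$. Put $\omega_0=1-\sum_{j\ge1}\omega_j$, so that $\chi^2\le\omega_0$.

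Fix $\mu\in(0,1/n]$ with $\mu\sum_i i|x_i|\le\frac12$ near $K$. For $0<\eps\le1$ define
\begin{equation}
w(s_1)=\mu\big(0,\cos2\theta,\cos3\theta,\dots,\cos n\theta\big)^\top,\qquad\theta=s_1/\eps ,
\end{equation}
so that $|w|\le1$. The transmitted signals are given by
\begin{equation}
s_1=x_1+\eps\,w(s_1)\cdot x,\qquad s_i=x_i\quad(2\le i\le p).
\label{eq:signal}
\end{equation}
The derivative of $s_1-\eps w(s_1)\cdot x$ with respect to $s_1$ lies in $[\frac12,\frac32]$. Hence \eqref{eq:signal} defines a smooth function $s=h(x)$ near $K$, which we extend to $\R^n$. Along the master, $s_1=x_1+O(\eps)$ and
\begin{equation}
\dot x_1=\dot s_1\Big(1+\mu\sum_{l\ge2}l\,x_l\sin l\theta\Big)+O(\eps).
\label{eq:sdot}
\end{equation}
In particular $|\dot s_1|\le S$, with $S$ independent of $\eps$.

The slave forms the mismatches $I_1=y_1+\eps w(s_1)\cdot y-s_1$ and $I_i=y_i-s_i$ for $2\le i\le p$. Its equation is
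\begin{equation}
\dot y=f(y)-\sum_{j\ge1}\omega_jL_j(y)I-\frac{I_1}{\eps}\big(\omega_0\hat x_1+k\chi^2w\big).
\label{eq:slave}
\end{equation}
Here $\hat x_1=(1,0,\dots,0)^\top$, $k\ge1$ is a gain, and the switches and $w$ are evaluated at $s_1$. The right side is the required function $G(y,s)$.

Put $q=w\cdot e$. Then $I=\pi e+(\eps q,0,\dots,0)^\top$, and the error obeys
\begin{equation}
\dot e=D-J\big(\omega_0\hat x_1+k\chi^2w\big),\qquad J=\frac{e_1}{\eps}+q,
\label{eq:error}
\end{equation}
where $D=f(y)-f(x)-\sum_{j\ge1}\omega_jL_jI$. We have $|D|\le\Lambda|e|$ with $\Lambda$ independent of $k$ and $\eps$. Thus solutions exist for all $t\ge0$, and $e=0$ is invariant.

\subsection{Stability Result}

\begin{lemma}
\label{lem:flow}
Let $c=\mu^2/(4n(S+1)^2)$ and fix $k,T\ge1$. For all sufficiently small $\eps$, every solution with $x(0)\in K$ satisfies
\begin{equation}
|e(t)|\le6k\,\exp\Big(\Lambda t-ck\int_1^t\chi(x_1)^2\dot x_1^2\,dt'\Big)|e(0)|,\qquad1\le t\le T.
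\label{eq:contract}
\end{equation}
\end{lemma}

\begin{proof}
All bounds used below are homogeneous in the error, so we divide $e,q,J,D$ by $|e(0)|$. The terms $O(\cdot)$ and $o(1)$ refer to $\eps\to0$. They may depend on $k$ and $T$, but they are uniform in $t$ and in the initial conditions. Write $e'=(e_2,\dots,e_n)$.

\smallskip
\emph{Step 1: a priori bounds.} By \eqref{eq:error}, almost everywhere,
\[
\frac{d|e_1|}{dt}\le(\Lambda+1)|e|-\frac{\omega_0|e_1|}{\eps},\qquad
\frac{d|e'|}{dt}\le(\Lambda+k)|e|+\frac{k\omega_0|e_1|}{\eps}.
\]
The singular terms cancel in $k|e_1|+|e'|$, and Gronwall's inequality gives
\begin{equation}
|e(t)|\le2k\exp\big(2k(\Lambda+1)t\big).
\label{eq:apriori}
\end{equation}
So $e=O(1)$ on $[0,T]$, and $|e(t_0)|\le5.5k$ at $t_0=1/(2k(\Lambda+1))<1$.

Let $Z$ be the set of $t\in[t_0,T]$ with $\Delta(s_1(t))\ge3\delta$. Each such $t$ is preceded by an interval of length $\min(t_0,\delta/S)$ on which $\omega_0=1$ and $\dot e_1=-e_1/\eps+O(1)$. On $Z$ we therefore have $e_1=O(\eps)$ and $\dot e=O(1)$. There $D=f(y)-f(x)$, so
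\[
\dot D=Df(y)\dot e+\big(Df(y)-Df(x)\big)\dot x=O(1).
\]
The first component of \eqref{eq:error} gives
\begin{equation}
J=D_1-\dot e_1,\qquad q=D_1-\dot e_1-e_1/\eps\qquad\text{on }Z.
\label{eq:Jq}
\end{equation}

\smallskip
\emph{Step 2: averaging.} Call a function $\psi$ on $[t_0,T]$ \emph{slow} if it vanishes outside $Z$ and $\psi,\dot\psi=O(1)$. A slow function stays slow when multiplied by $x_l$, $\dot x_1$, $e_l$ or $D_1$. Integrals without limits are over $[t_0,t]$. If $\psi$ is slow and $R$ is a fixed trigonometric polynomial of mean zero, one integration by parts gives
\begin{equation}
\int\psi\,\dot s_1R(\theta),\quad\int\psi\,(\dot s_1-\dot x_1),\quad\int\psi\,\dot e_1,\quad\int\psi\,\frac{e_1\dot e_1}{\eps}\ =\ O(\eps).
\label{eq:parts}
\end{equation}

We also need
\begin{equation}
\int\psi\cos i\theta=o(1),\qquad 2\le i\le n.
\label{eq:weak}
\end{equation}
Both $\cos i\theta$ and $\cos i\theta\sin l\theta$ have mean zero, so \eqref{eq:sdot} and \eqref{eq:parts} give $\int\psi\dot x_1\cos i\theta=O(\eps)$. Apply this to the slow function $\psi\dot x_1/(\dot x_1^2+\nu)$, with $\nu>0$ fixed. Since $\omega_0(x_1)=1$ on $Z$ for small $\eps$, we obtain
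\[
\Big|\int\psi\cos i\theta\Big|\le C_\nu\eps+\sup|\psi|\int_0^T\frac{\nu\,\omega_0(x_1)}{\dot x_1^2+\nu}\,dt .
\]
The last integral is continuous in $x(0)\in K$ and decreases to zero as $\nu\downarrow0$. This follows from Lemma~\ref{lem:coord}(ii), since $\omega_0(x_1)=0$ at the equilibria. By Dini's theorem the convergence is uniform on $K$, which proves \eqref{eq:weak}.

\smallskip
\emph{Step 3: the ripple dissipates.} Let $g\ge0$ be slow. By \eqref{eq:Jq},
\[
qJ=qD_1+\dot e_1^2+\dot e_1(e_1/\eps-D_1)\qquad\text{on }Z.
\]
Since $q=\mu\sum_{l\ge2}e_l\cos l\theta$, Eqs.~\eqref{eq:parts} and \eqref{eq:weak} give
\begin{equation}
\int g\,qJ=\int g\,\dot e_1^2+o(1).
\label{eq:qJ}
\end{equation}

To bound the right side from below, put $\psi_i=g\dot x_1e_i$ for $i\ge2$ and evaluate $\int\psi_i\,q\,\dot s_1\cos i\theta$ in two ways. The mean of $\cos i\theta\cos l\theta$ is $\frac12$ for $l=i$ and $0$ otherwise, so the definition of $q$ gives $\frac\mu2\int g\dot x_1^2e_i^2+O(\eps)$. Alternatively, substitute $q$ from \eqref{eq:Jq}. The term with $D_1$ is $O(\eps)$. The term with $e_1/\eps$ is integrated by parts, using $\eps^{-1}\dot s_1\cos i\theta=\frac{d}{dt}(i^{-1}\sin i\theta)$. Hence
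\[
\frac\mu2\int g\,\dot x_1^2e_i^2=\int\psi_i\,\dot e_1\Big(\frac{\sin i\theta}{i}-\dot s_1\cos i\theta\Big)+O(\eps).
\]
Summing over $i$ and dividing by $\sqrt n(S+1)$ gives
\[
\sqrt c\int g\,\dot x_1^2|e'|^2\le\int g\,|\dot x_1||e'||\dot e_1|+O(\eps).
\]
Now $|\dot x_1||e'||\dot e_1|\le\frac12\sqrt c\,\dot x_1^2|e'|^2+\dot e_1^2/(2\sqrt c)$, and $|e|^2=|e'|^2+O(\eps^2)$ on $Z$. Together with \eqref{eq:qJ}, this yields
\begin{equation}
\int g\,qJ\ge c\int g\,\dot x_1^2|e|^2-o(1).
\label{eq:diss}
\end{equation}

\smallskip
\emph{Step 4: energy estimate.} Since $-e_1J\le\eps q^2/4$, Eq.~\eqref{eq:error} gives
\[
\frac12\frac{d|e|^2}{dt}\le\Lambda|e|^2-k\chi^2qJ+O(\eps).
\]
Let $\Theta(t)=\exp\big(-2\int(\Lambda-ck\chi^2\dot x_1^2)\big)$, with $\chi=\chi(s_1)$. The function $g=\chi^2\Theta$ is slow, and
\[
\frac{d}{dt}\big(\Theta|e|^2\big)\le2kg\,\big(c\dot x_1^2|e|^2-qJ\big)+O(\eps).
\]
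By \eqref{eq:diss}, $\Theta(t)|e(t)|^2\le(5.5k)^2+o(1)$. As $\chi(s_1)=\chi(x_1)+O(\eps)$, this gives \eqref{eq:contract} for small $\eps$.
\end{proof}

\begin{proof}[Proof of sufficiency in the Theorem]
Take $r\le\delta/2$ as in Lemma~\ref{lem:rest}. When $|x-\xi^j|\le r$ and $\eps$ is small, we have $\omega_j=1$, $\omega_0=\chi=0$ and $|I-\pi e|\le r|e|$. Lemma~\ref{lem:rest} then applies to \eqref{eq:slave}.

We need two constants that do not depend on $k$ or $\eps$. First, there is $T_0>0$ such that a trajectory in $K$ which stays in the $j$th slab during $[t-T_0,t+T_0]$ has $|x(t)-\xi^j|\le r$. Otherwise a limit of longer and longer segments would contradict the choice of $\delta$. Second, by compactness and Lemma~\ref{lem:coord}(ii), there is $c_1>0$ such that
\[
\int_t^{t+1}\chi(x_1)^2\dot x_1^2\,dt'\ge c_1\qquad\text{whenever }\Delta(x_1(t))\ge4\delta .
\]

Put $T_1=T_0+1$ and $T=\sqrt k>2T_1$. If $\Delta(x_1(t))\ge4\delta$ for some $t\in[1,T-1]$, Lemma~\ref{lem:flow} gives
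\begin{equation}
|e(T)|\le6k\exp\big(\Lambda\sqrt k-cc_1k\big)|e(0)| .
\end{equation}
Otherwise the master stays in one slab during $[1,T-1]$, and hence within $r$ of one equilibrium during $[T_1,T-T_1]$. We use Lemma~\ref{lem:rest} on that interval and Lemma~\ref{lem:flow} on the two end intervals:
\begin{equation}
|e(T)|\le36k^2C_0\exp\big(2(\Lambda+\gamma)T_1-\gamma\sqrt k\big)|e(0)| .
\end{equation}

Given $\gamma'<\gamma$, choose $k$ so large that both factors are at most $\exp(-\gamma'T)$. Then choose $\eps$ small enough for the two lemmas. Since $K$ is forward invariant, the estimate can be repeated on successive intervals of length $T$, and \eqref{eq:apriori} covers the intermediate times. This proves \eqref{eq:gs} at rate $\gamma'$.
\end{proof}

\section{Projective Synchrony and Nonlinear Scaling}

As a first example, take the Lorenz oscillator~\cite{Lorenz} with its classical parameters:
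\begin{equation}
\dot x_1=10(x_2-x_1),\quad\dot x_2=x_1(28-x_3)-x_2,\quad\dot x_3=x_1x_2-\tfrac83x_3 .
\label{eq:lorenz}
\end{equation}
With $v=x_3-28$ and $E=x_2^2+v^2$, we have
\[
\tfrac12\dot E=-E-\tfrac53v^2-\tfrac{224}{3}v\le-E+837 .
\]
Hence $K=\{|x_1|\le30,\ E\le900\}$ is a trapping region that every trajectory enters. The two relationships realized in~\cite{Ghosh} are
\begin{equation}
y=(2.6x_1,\ 1.8x_2,\ 3.6x_3),\qquad y=\Big(x_1,\ x_2,\ \frac{x_3^2+9x_3}{10}\Big).
\label{eq:targets}
\end{equation}
The first is a diffeomorphism. The second agrees with one near $K$, because $x_3\ge-2$ on $K$ and the quadratic is increasing for $x_3>-9/2$.

The couplings of~\cite{Ghosh} use all three master variables, and both vanish when $x=0$. The slave is then a free Lorenz oscillator, for which $y=0$ is unstable. By continuity, small errors are amplified by arbitrarily large factors when the master passes close enough to the origin. These couplings therefore satisfy \eqref{eq:gs} for no $\gamma\ge0$. This does not exclude locking along typical trajectories, as was reported in the experiment.

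The eigenvalues of \eqref{eq:lorenz} at the origin are $-8/3$ and $(-11\pm\sqrt{1201})/2$. At the other two equilibria the characteristic polynomial is
\[
\lambda^3+\tfrac{41}{3}\lambda^2+\tfrac{304}{3}\lambda+1440 .
\]
Its coefficients are positive and $\frac{41}{3}\cdot\frac{304}{3}<1440$. By the Routh--Hurwitz criterion, it has one negative root and a nonreal pair with positive real part. All the equilibria are thus hyperbolic with simple eigenvalues, and $m(\gamma)=1$ for every $\gamma$.

It follows that \emph{one signal imposes either relationship in \eqref{eq:targets}, from every initial state of the slave and at any prescribed exponential rate}. The signal has to be designed for this purpose. By the argument of Section~\ref{sec:theory}, no coupling driven only by $x_1$ and $x_2$ has a rate above $8/3$, since these signals miss the eigenvector $(0,0,1)$ at the origin.

As a second example, let the master consist of any number of uncoupled copies of \eqref{eq:lorenz}, with the $i$th vector field multiplied by a speed $\tau_i>0$. The unstable eigenvalues of that copy are $\tau_i$ times those found above. Comparing arguments and moduli shows that two copies can share one only if their speeds are equal. Copies of equal speed do share one when they all rest at the origin. The least number of signals for global exponential GS is therefore exactly the largest number of copies with a common speed. A bank of identical oscillators needs one wire for each, while after an arbitrarily small detuning a single wire serves the whole bank.

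\section{Conclusion}

In this work, we determined the least number of signals with which a prescribed invertible relationship between two flows can be made globally and exponentially attracting. It is read off from the Jacobians at the equilibria of the master. For the projective and nonlinear scalings of Lorenz oscillators, it reduces three signals to one and adds a guarantee of convergence at any rate.

The result is theoretical, and it assumes an exact model and a noiseless channel. The coupling may act on all slave variables, and it is constructed in finitely many steps but not given in closed form. We have not estimated the gain $k/\eps$ or the constant $C$, which may be very large. The noise tolerance of the scheme, and the corresponding count for non-invertible relationships, remain to be studied.

\begin{thebibliography}{00}

\bibitem{Pecora}
L. M. Pecora and T. L. Carroll,
\textit{Synchronization in chaotic systems},
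Physical Review Letters, vol. 64, p. 821, 1990.

\bibitem{Rulkov}
N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel,
\textit{Generalized synchronization of chaos in directionally coupled chaotic systems},
Physical Review E, vol. 51, p. 980, 1995.

\bibitem{Grosu}
I. Grosu, E. Padmanaban, P. K. Roy, and S. K. Dana,
\textit{Designing coupling for synchronization and amplification of chaos},
Physical Review Letters, vol. 100, p. 234102, 2008.

\bibitem{Sun}
J. Sun, E. M. Bollt, and T. Nishikawa,
\textit{Constructing generalized synchronization manifolds by manifold equation},
SIAM Journal on Applied Dynamical Systems, vol. 8, p. 202, 2009.

\bibitem{Chishti}
S. Chishti and R. Ramaswamy,
\textit{Design strategies for generalized synchronization},
Physical Review E, vol. 98, p. 032217, 2018.

\bibitem{Ghosh}
T. Ghosh and S. Banerjee,
\textit{Experimental verification of Generalised Synchronization},
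arXiv:2503.13586, 2025.

\bibitem{Ashwin}
P. Ashwin, J. Buescu, and I. Stewart,
\textit{Bubbling of attractors and synchronisation of chaotic oscillators},
Physics Letters A, vol. 193, p. 126, 1994.

\bibitem{Brown}
R. Brown and N. F. Rulkov,
\textit{Synchronization of chaotic systems: Transverse stability of trajectories in invariant manifolds},
Chaos, vol. 7, p. 395, 1997.

\bibitem{Peng}
J. H. Peng, E. J. Ding, M. Ding, and W. Yang,
\textit{Synchronizing hyperchaos with a scalar transmitted signal},
Physical Review Letters, vol. 76, p. 904, 1996.

\bibitem{Grassi97}
G. Grassi and S. Mascolo,
\textit{Nonlinear observer design to synchronize hyperchaotic systems via a scalar signal},
IEEE Transactions on Circuits and Systems I, vol. 44, p. 1011, 1997.

\bibitem{Grassi18}
G. Grassi, A. Ouannas, and V.-T. Pham,
\textit{A general unified approach to chaos synchronization in continuous-time systems (with or without equilibrium points) as well as in discrete-time systems},
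Archives of Control Sciences, vol. 28, p. 135, 2018.

\bibitem{Sanfelice}
R. G. Sanfelice and L. Praly,
\textit{Convergence of nonlinear observers on $\R^n$ with a Riemannian metric (Part I)},
IEEE Transactions on Automatic Control, vol. 57, p. 1709, 2012.

\bibitem{Andrieu}
V. Andrieu and L. Praly,
\textit{On the existence of a Kazantzis--Kravaris/Luenberger observer},
SIAM Journal on Control and Optimization, vol. 45, p. 432, 2006.

\bibitem{Bernard}
P. Bernard, V. Andrieu, and L. Praly,
\textit{Expressing an observer in preferred coordinates by transforming an injective immersion into a surjective diffeomorphism},
SIAM Journal on Control and Optimization, vol. 56, p. 2327, 2018.

\bibitem{Hautus}
M. L. J. Hautus,
\textit{Stabilization, controllability and observability of linear autonomous systems},
Indagationes Mathematicae (Proceedings), vol. 73, p. 448, 1970.

\bibitem{Zhou}
T. Zhou,
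\textit{Minimal inputs/outputs for a networked system},
arXiv:1610.00063, 2016.

\bibitem{Thurston}
W. Thurston,
\textit{The theory of foliations of codimension greater than one},
Commentarii Mathematici Helvetici, vol. 49, p. 214, 1974.

\bibitem{RS72}
C. P. Rourke and B. J. Sanderson,
\textit{Introduction to Piecewise-Linear Topology},
Springer, 1972.

\bibitem{RS01}
C. Rourke and B. Sanderson,
\textit{The compression theorem I},
Geometry \& Topology, vol. 5, p. 399, 2001.

\bibitem{Alon}
N. Alon and J. H. Spencer,
\textit{The Probabilistic Method},
4th ed., Wiley, 2016, Chapter 5.

\bibitem{Krstic}
M. Krsti\'c and H.-H. Wang,
\textit{Stability of extremum seeking feedback for general nonlinear dynamic systems},
Automatica, vol. 36, p. 595, 2000.

\bibitem{Lorenz}
E. N. Lorenz,
\textit{Deterministic nonperiodic flow},
Journal of the Atmospheric Sciences, vol. 20, p. 130, 1963.

\end{thebibliography}
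\end{document}
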